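# A short proof of the Bloom–Dauvergne–Levenberg theorem on random sums of weighted orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloom, Dauvergne and Levenberg proved that if $G_n$ is a random sum of weighted orthonormal polynomials in $\mathbb C^d$, with non-degenerate i.i.d. coefficients satisfying a logarithmic tail condition, then $\frac1n\log|G_n|$ converges in probability to the weighted extremal function. We give a short proof from Cramer's rule, Lagrange interpolation and the sub-mean value inequality. It applies to every orthonormal basis and every non-pluripolar compact set. A variant gives almost sure convergence.

## 1. The theorem

Let $K\subset\mathbb C^d$, $d\ge1$, be compact and non-pluripolar, and let $Q:K\to\mathbb R$ be continuous. Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. Its dimension is $N=N_n=\binom{n+d}{d}=O(n^d)$. The weighted extremal function is

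$$
V(z)=V_{K,Q}(z)=\sup\Big\{\tfrac1m\log|q(z)|:\ m\ge1,\ q\in\mathcal P_m,\ |q|\le e^{mQ}\text{ on }K\Big\}.\tag{1}
$$

This is one of the two standard equivalent definitions; see [Si], [ST, Appendix B] or [BDL, §2]. The function $V$ is lower semicontinuous by (1). It is locally bounded because $V\ge\min Q$ and $K$ is non-pluripolar. The proof of Theorem 1 uses nothing else about $V$.

Let $\tau_n$ be probability measures on $K$, and put $\|f\|_n^2=\int|f|^2e^{-2nQ}\,d\tau_n$. We assume the asymptotic weighted Bernstein–Markov property:

$$
\sup_K|f|e^{-nQ}\le M_n\|f\|_n\quad(f\in\mathcal P_n),\qquad M_n^{1/n}\to1.\tag{2}
$$

This includes the case of a single weighted Bernstein–Markov measure $\tau_n=\tau$.

Let $p_{n,1},\dots,p_{n,N}$ be any orthonormal basis of $(\mathcal P_n,\|\cdot\|_n)$. Let $\xi$ be a complex random variable that is not almost surely constant. For each $n$, let $X_n=(\xi_{n,1},\dots,\xi_{n,N})^T$ be a vector of independent copies of $\xi$. The dependence between different $X_n$ is arbitrary. Put

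$$
G_n=\sum_{j=1}^N\xi_{n,j}\,p_{n,j},\qquad u_n=\frac1n\log|G_n|.
$$

**Theorem 1.** *Suppose that*

$$
\mathbb P\big(\log(1+|\xi|)>t\big)=o(t^{-d})\qquad(t\to\infty).\tag{3}
$$

*Then $u_n\to V$ in $L^1_{\rm loc}(\mathbb C^d)$ in probability. That is, $\int_D|u_n-V|\to0$ in probability for every cube $D\subset\mathbb C^d=\mathbb R^{2d}$.*

### Previous results

For locally regular $K$, and bases obtained from the monomials by the Gram–Schmidt process, Theorem 1 is the main theorem of Bloom, Dauvergne and Levenberg [BDL]. Earlier, Bloom and Dauvergne [BD] treated the case $Q=0$, and Bayraktar, Bloom and Levenberg [BBL] treated laws without atoms.

Two later papers of Bayraktar and Bojnik allow atoms under other restrictions. The paper [BB1] treats monomial bases. The paper [BB2] allows arbitrary orthonormal bases, in the setting of line bundles. Its results on zeros require centred coefficients of finite variance and an equilibrium measure carried by the interior of its support.

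The only earlier proof of the full theorem that I know is the one in [BDL]. It shows that at almost every point $z$, the number of basis elements with $|p_{n,j}(z)|\ge e^{n(V(z)-\varepsilon)}$ tends to infinity. This count is split into two cases.

* Where $V(z)=\min Q$, it uses a multivariate Cartan estimate.
* Where $V(z)>\min Q$, it uses Bergman kernel asymptotics and an induction that compares leading coefficients. The comparison needs a lift to a circled set in $\mathbb C^{d+1}$, Zaharjuta's directional Chebyshev constants, and a separate recent theorem on their existence on the boundary of the simplex.

The Kolmogorov–Rogozin inequality and a convergence criterion for plurisubharmonic functions then finish that proof.

### What is new

The proof in Section 2 uses none of those ingredients. It needs no lower bound on any individual basis element.

The idea is to test $G_n$ at $k$ points at once. A single point can be bad: for the Kac polynomial $\sum\xi_jz^j$, the value at $0$ may vanish with probability independent of $n$. But at *any* $k$ distinct points, interpolation shows that the values of $G_n$ are $k$ quantitatively linearly independent forms in the coefficients. So they are all small with probability at most $\rho^k$, for a fixed $\rho<1$. By subharmonicity, one good point in each of finitely many small sets is enough.

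The proof also removes the regularity assumption on $K$ and the restriction on the basis. Section 3 deduces the statements of [BDL] about zeros. Section 4, which is not needed for Theorem 1, adds an exponential estimate and almost sure convergence.

The tools are classical. Lemma 2 is a stable form of Odlyzko's observation [O] that a random sign vector lies in a given subspace of codimension $k$ with probability at most $2^{-k}$. Its proof uses the familiar device of a maximal minor; see [GT]. Taking powers of a nearly extremal polynomial, as in Lemma 3, is standard in the theory of extremal functions [Si]. Lemma 4 is a quantitative form of the usual Hartogs-type argument, and plays the role of the convergence criterion in [BD, BBL].

## 2. Proof of Theorem 1

There are $r>0$ and $\rho\in(0,1)$ such that

$$
\mathbb P(|\xi-c|\le r)\le\rho\qquad\text{for all }c\in\mathbb C.\tag{4}
$$

Indeed, take distinct points $a,b$ in the support of the law of $\xi$, and let $r=|a-b|/5$. The discs of radius $r$ about $a$ and $b$ have positive probability, and every closed disc of radius $r$ misses one of them.

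**Lemma 2.** *Let $A$ be a $k\times N$ matrix and $B$ an $N\times k$ matrix with $AB=I_k$. Suppose all entries of $B$ have modulus at most $L$. If $X$ is a vector of $N$ independent copies of $\xi$, then*

$$
\mathbb P\Big(\|AX\|_\infty\le\frac{r}{kNL}\Big)\le\rho^k.
$$

*Proof.* The matrix $A$ has rank $k$. Choose $k$ of its columns forming a matrix $S$ with $|\det S|$ maximal. After relabelling, these are the first $k$ columns. By Cramer's rule, all entries of

$$
S^{-1}A=(\,I_k\mid R\,)
$$

have modulus at most $1$. Hence all entries of $S^{-1}=(S^{-1}A)B$ have modulus at most $NL$.

Split $X$ into its first $k$ coordinates $X'$ and the rest $X''$. On the event in question,

$$
\|X'+RX''\|_\infty=\|S^{-1}AX\|_\infty\le r.
$$

Given $X''$, this confines each of the $k$ independent coordinates of $X'$ to a disc of radius $r$. Now apply (4). ∎

**Lemma 3.** *Let $x_1,\dots,x_k\in\mathbb C^d$ be distinct and let $\varepsilon>0$. For all large $n$,*

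$$
\mathbb P\big(u_n(x_i)<V(x_i)-\varepsilon\ \text{ for all }i\big)\le\rho^k.
$$

*Proof.* For each $i$, fix a product $\ell_i$ of $k-1$ affine functions with $\ell_i(x_l)=\delta_{il}$. By (1), we can also fix $m_i\ge1$ and $q_i\in\mathcal P_{m_i}$ with

$$
|q_i|\le e^{m_iQ}\ \text{ on }K,\qquad |q_i(x_i)|\ge e^{m_i(V(x_i)-\varepsilon/2)}.
$$

For $n\ge k$, write $n=m_is_i+t_i$ with integers $s_i\ge0$ and $k\le t_i<k+m_i$. Put

$$
f_i=\ell_i\,q_i^{\,s_i}\in\mathcal P_n.
$$

Then $f_i(x_l)=0$ for $l\ne i$. Also $|f_i|e^{-nQ}\le|\ell_i|e^{-t_iQ}$ on $K$, and $|f_i(x_i)|\ge e^{(n-t_i)(V(x_i)-\varepsilon/2)}$. Since the $t_i$ are bounded, there is a constant $C$, independent of $n$, such that

$$
\|f_i\|_n\le C,\qquad |f_i(x_i)|\ge C^{-1}e^{n(V(x_i)-\varepsilon/2)}.\tag{5}
$$

Define matrices $A$ and $B$ by

$$
A_{ij}=\frac{p_{n,j}(x_i)}{f_i(x_i)},\qquad f_l=\sum_{j=1}^NB_{jl}\,p_{n,j}.
$$

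Then $(AB)_{il}=f_l(x_i)/f_i(x_i)=\delta_{il}$. Orthonormality gives $|B_{jl}|\le\|f_l\|_n\le C$. Moreover $(AX_n)_i=G_n(x_i)/f_i(x_i)$. So on the event in the lemma, (5) gives

$$
\|AX_n\|_\infty\le Ce^{-\varepsilon n/2}.
$$

Lemma 2 therefore gives the result as soon as

$$
kNC^2e^{-\varepsilon n/2}\le r.\tag{6}
$$

This holds for large $n$, because $N=O(n^d)$. ∎

Write $|E|$ for the Lebesgue measure of a set $E$. Let $c_d$ be the volume of a ball of radius $1$ in $\mathbb R^{2d}$ divided by the volume of a cube of diameter $1$.

**Lemma 4.** *For every cube $D$ and every $\varepsilon>0$ there are non-empty open sets $U_1,\dots,U_J\subset D$ with the following property. If $u$ is subharmonic on $\mathbb C^d$, $u\le V+\varepsilon$ everywhere, and $u\ge V-\varepsilon$ at some point of each $U_j$, then*

$$
\int_D|u-V|\le(4c_d+1)\,\varepsilon|D|.
$$

*Proof.* Cut $D$, up to a null set, into congruent open cubes $T_1,\dots,T_J$ of diameter $\delta$. Let $V_\delta(z)$ be the mean of $V$ over the ball $B(z,\delta)$, and let $g=V_\delta-V$. Since $V$ is locally integrable, we can choose $\delta$ so small that $\int_D|g|\le\varepsilon|D|$. Let $g_j$ be the mean of $g$ over $T_j$, and put

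$$
U_j=\{z\in T_j:\ g(z)<g_j+\varepsilon\}.
$$

This set is non-empty. It is open because $V_\delta$ is continuous and $V$ is lower semicontinuous.

Take $z\in U_j$ with $u(z)\ge V(z)-\varepsilon$. The function $w=V+\varepsilon-u$ is non-negative, and $T_j\subset B(z,\delta)$. The sub-mean value inequality for $u$ gives

$$
\int_{T_j}w\le\int_{B(z,\delta)}w\le c_d|T_j|\big(V_\delta(z)+\varepsilon-u(z)\big)\le c_d|T_j|\,(g_j+3\varepsilon).
$$

Summing over $j$ gives $\int_Dw\le4c_d\,\varepsilon|D|$. Finally, $|u-V|\le w+\varepsilon$. ∎

*Proof of Theorem 1.* Fix $D$ and $\varepsilon>0$. By (2) and orthonormality,

$$
|G_n|\le M_n\sqrt N\,\|X_n\|_\infty\,e^{nQ}\quad\text{on }K.
$$

By (1), the same bound holds on all of $\mathbb C^d$ with $V$ in place of $Q$. Hence, for large $n$,

$$
\|X_n\|_\infty\le e^{\varepsilon n/2}\quad\Longrightarrow\quad u_n\le V+\varepsilon\ \text{ on }\mathbb C^d.\tag{7}
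$$

By (3), $\mathbb P(\|X_n\|_\infty>e^{\varepsilon n/2})\le N\,\mathbb P(|\xi|>e^{\varepsilon n/2})\to0$.

Take $U_1,\dots,U_J$ from Lemma 4. Fix $k$, and apply Lemma 3 to $k$ distinct points in each $U_j$. For large $n$, outside an event of probability at most $J\rho^k$, every $U_j$ contains a point where $u_n\ge V-\varepsilon$. In that case $G_n\not\equiv0$ and $u_n$ is subharmonic. Lemma 4 now gives

$$
\limsup_{n\to\infty}\ \mathbb P\Big(\int_D|u_n-V|>(4c_d+1)\,\varepsilon|D|\Big)\le J\rho^k.
$$

Since $J$ does not depend on $k$, letting $k\to\infty$ shows that the left side is $0$. As $\varepsilon$ was arbitrary, the theorem follows. ∎

## 3. Zeros

Let $dd^c=\frac i\pi\partial\bar\partial$. The normalized zero current of $G_n$ is

$$
Z_n=dd^c\Big(\frac1{\deg G_n}\log|G_n|\Big),
$$

with $Z_n=0$ if $G_n$ is constant. For $d=1$, $Z_n$ is the normalized counting measure of the zeros, and $dd^cV$ is the weighted equilibrium measure $\mu_{K,Q}$ [ST, Chapter I and Appendix B].

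**Corollary 5.** *Under the hypotheses of Theorem 1:*

1. *Every subsequence has a further subsequence along which $Z_n\to dd^cV$ weakly, almost surely.*
2. *$\mathbb P(Z_n\in O)\to1$ for every weakly open set $O$ of currents containing $dd^cV$.*
3. *If $d=1$, then $Z_n\to\mu_{K,Q}$ weakly as measures, in probability.*

*Proof.* For $1\le k\le n$, the subspace $\mathcal P_{n-k}$ has codimension at least $k$ in $\mathcal P_n$. So $G_n\in\mathcal P_{n-k}$ implies $AX_n=0$ for a deterministic $k\times N$ matrix $A$ of rank $k$. Such a matrix has a right inverse, so by Lemma 2 this event has probability at most $\rho^k$. Taking $k=\lceil\sqrt n\,\rceil$, the Borel–Cantelli lemma gives $\deg G_n/n\to1$ almost surely.

Hence $\frac1{\deg G_n}\log|G_n|\to V$ in probability in the metrizable space $L^1_{\rm loc}$. Statements 1 and 2 follow because $dd^c$ is continuous from $L^1_{\rm loc}$ to currents. Statement 3 follows from statement 1, since probability measures that converge as distributions to a probability measure also converge weakly. ∎

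## 4. A supplement: almost sure convergence

For arbitrary non-degenerate laws with a logarithmic moment, almost sure convergence was proved by Dauvergne [D] when $d=1$ and $Q=0$. He raised the weighted and multivariate cases as further problems. Monomial ensembles with $d\ge3$ are treated in [Ba, BB1]. In our setting it suffices to let the number of points in Lemma 3 grow like $n^d$.

**Theorem 6.** *In the setting of Section 1, without assuming (3), let $D$ be a cube and $\eta>0$. There is $c>0$ such that, for large $n$,*

$$
\mathbb P\Big(\int_D|u_n-V|>\eta\ \text{ and }\ \|X_n\|_\infty\le e^{cn}\Big)\le e^{-cn^d}.\tag{8}
$$

*Consequently, almost surely $u_n\to V$ in $L^1_{\rm loc}$ and $Z_n\to dd^cV$ weakly, in each of the following cases:*

* *(a) $\xi_{n,j}=\xi_j$ for a single i.i.d. sequence, and $\mathbb E\,[\log(1+|\xi|)]^d<\infty$;*
* *(b) the dependence between the $X_n$ is arbitrary, and $\mathbb E\,[\log(1+|\xi|)]^{d+1}<\infty$.*

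*Proof.* Define $\varepsilon$ by $(4c_d+1)\varepsilon|D|=\eta$. Let $U$ be one of the sets in Lemma 4, and put $\lambda=\sup_UV-\varepsilon/2$. By (1), there are $m\ge1$, $q\in\mathcal P_m$ and $a\in U$ with $|q|\le e^{mQ}$ on $K$ and $|q(a)|>e^{m\lambda}$. By continuity, $|q|>e^{m\lambda}$ on a closed polydisc in $U$ with centre $a$ and some radius $\sigma>0$.

Let $0<\gamma<1/d$ and $h=\lceil\gamma n\rceil$. We use the $k=h^d$ points $x_\omega=a+\sigma\omega$, where each coordinate of $\omega$ is an $h$-th root of unity. The polynomials

$$
\ell_\omega(z)=\prod_{\nu=1}^d\ \frac1h\sum_{l=0}^{h-1}\Big(\frac{z_\nu-a_\nu}{\sigma\omega_\nu}\Big)^l
$$

have degree less than $dh$ and satisfy $\ell_\omega(x_{\omega'})=\delta_{\omega\omega'}$. On $K$ they are bounded by $(1+\max_K|z-a|/\sigma)^{dh}$.

For large $n$, write $n=ms+t$ with integers $s\ge0$ and $dh\le t<dh+m$. Put $f_\omega=\ell_\omega q^s\in\mathcal P_n$. Since $t\le(d+m)h$, there is $C_0>1$, independent of $n$ and $\gamma$, such that

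$$
\|f_\omega\|_n\le C_0^h,\qquad |f_\omega(x_\omega)|\ge e^{(n-t)\lambda}\ge C_0^{-h}e^{n(V(x_\omega)-\varepsilon/2)}.
$$

This is (5) with $C=C_0^h$. Fix $\gamma$ so small that $4\gamma\log C_0<\varepsilon$. Since $kN=O(n^{2d})$, condition (6) holds for large $n$. The proof of Lemma 3, from (5) onward, then shows that $u_n\ge V-\varepsilon$ at some $x_\omega\in U$, outside an event of probability at most $\rho^k\le\rho^{\gamma^dn^d}$.

Take a union bound over the $J$ sets, and apply (7) and Lemma 4. This gives (8) for a sufficiently small $c\le\varepsilon/2$.

In case (a), the Borel–Cantelli lemma gives $\log(1+|\xi_j|)=o(j^{1/d})$ almost surely. In case (b), $\sum_nN_n\,\mathbb P(|\xi|>e^{cn})<\infty$ for every $c>0$. So in both cases, for every $c>0$, almost surely $\|X_n\|_\infty\le e^{cn}$ for all large $n$.

By (8) and the Borel–Cantelli lemma, almost surely $\int_D|u_n-V|\le\eta$ for all large $n$. Using countably many $D$ and $\eta$ gives $u_n\to V$ in $L^1_{\rm loc}$ almost surely. The claim about $Z_n$ follows because $\deg G_n/n\to1$ almost surely, as shown in Section 3. ∎

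## References

[Ba] T. Bayraktar, *On global universality for zeros of random polynomials*, arXiv:1709.07621.

[BB1] T. Bayraktar and A. Bojnik, *Zeros of random $P$-polynomials in $\mathbb C^d$ with exponential profiles*, arXiv:2604.02453.

[BB2] T. Bayraktar and A. Bojnik, *Mass equidistribution and fluctuations for random holomorphic sections of big line bundles with continuous metrics*, arXiv:2611.31280.

[BBL] T. Bayraktar, T. Bloom and N. Levenberg, *Random polynomials in several complex variables*, J. Anal. Math. 153 (2024), 219–245.

[BD] T. Bloom and D. Dauvergne, *Asymptotic zero distribution of random orthogonal polynomials*, Ann. Probab. 47 (2019), 3202–3230.

[BDL] T. Bloom, D. Dauvergne and N. Levenberg, *Random sums of weighted orthogonal polynomials in $\mathbb C^d$*, arXiv:2412.11969.

[D] D. Dauvergne, *A necessary and sufficient condition for convergence of the zeros of random polynomials*, arXiv:1901.07614.

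[GT] S. A. Goreinov and E. E. Tyrtyshnikov, *The maximal-volume concept in approximation by low-rank matrices*, Contemp. Math. 280 (2001), 47–51.

[O] A. M. Odlyzko, *On subspaces spanned by random selections of $\pm1$ vectors*, J. Combin. Theory Ser. A 47 (1988), 124–133.

[Si] J. Siciak, *Extremal plurisubharmonic functions in $\mathbb C^N$*, Ann. Polon. Math. 39 (1981), 175–211.

[ST] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, with Appendix B by T. Bloom, Springer, 1997.
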